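\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[bookmarks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ques*}{Question}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{eg}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}

\title[Symmetric and exterior powers of arbitrary modules]{On the complexities of symmetric and exterior powers of arbitrary modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an arbitrary finite-dimensional module for a finite group in characteristic $p$. We show that the support variety of any polynomial construction of degree $d$ on $M$ lies in an explicit variety, defined by Frobenius secants of the support variety of $M$. In particular, such a construction raises the complexity by at most the $p$-adic valuation of $d$. For the $a$th symmetric and exterior powers of $M$, we prove that the containment is an equality under a condition on binomial coefficients, which holds whenever $a$ is at most the $p$-part of the dimension of $M$. For exterior powers, this condition describes exactly the cases in which the answer depends only on the dimension and the variety of $M$.
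\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a finite group and let $\F$ be a field of characteristic $p>0$. Alperin and Evens \cite{AE} attached to each finite-dimensional $\F G$-module $M$ its complexity $c_G(M)$, which equals the dimension of the support variety of $M$. Simple rules give the support varieties of direct sums, duals and tensor products. No such rule seems to be known for the symmetric powers $S^aM$ and the exterior powers $\Lambda^aM$. For $a\geq p$ these need not be summands of tensor powers, and they can be non-projective when $M$ is projective.

The earlier results that we know concern particular groups or modules. Cyclic groups are treated in \cite{AF,HS}, modules built from a two-dimensional representation in \cite{BP,Elmer}, and modules close to the natural module of a symmetric group in \cite{TW}. Closest to our subject, Benson and Lim \cite[Lemma 1]{BL} bounded the complexities of symmetric and exterior powers of free modules. Let $\nu_p$ be the $p$-adic valuation and $\rank(G)$ the $p$-rank of $G$. Jiang \cite[Theorem 3.6]{Jiang} showed that the non-zero $a$th symmetric and exterior powers of a projective module have complexity $\min\{\nu_p(a),\rank(G)\}$. He also computed $c_{\sym{m}}(S^aM^\lambda)$ for the Young permutation modules $M^\lambda$ \cite[Lemma 3.8]{Jiang}. His proofs use Brauer quotients and permutation bases, which a general module does not have.

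In this paper $M$ is arbitrary. Complexity is unchanged by field extensions, so we take $\F$ to be algebraically closed. The variety of a module over $G$ is the union of the images of its varieties over the elementary abelian $p$-subgroups $E$ of $G$ \cite{AS}, so it suffices to describe these. The variety $V_E(M)$ is a closed cone in the vector space $V_E=\F\otimes_{\F_p}E$. Let $\phi$ be the Frobenius map of $V_E$. For a closed cone $W\subseteq V_E$ and $k\geq0$, put
\begin{equation}\label{E;def}
W^{[k]}=\Big\{x\in V_E:\ \sum_{i=0}^kc_i\phi^i(x)\in\phi^k(W)\ \text{for some}\ 0\neq(c_0,\ldots,c_k)\in\F^{k+1}\Big\}.
\end{equation}
This is a closed cone of dimension $\min\{\dim W+k,\rank(E)\}$ (see Lemma \ref{L;secant}).

Every polynomial $\GL(M)$-module is an $\F G$-module through the map $G\to\GL(M)$. Examples are the symmetric, exterior, divided and Lie powers of $M$, and the values of Schur functors on $M$. Our first result applies to all of them.

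\begin{thmx}\label{T;A}
Let $M$ be a non-zero $\F G$-module, $E$ be an elementary abelian $p$-subgroup of $G$ and $W=V_E(M)$.
\begin{enumerate}
\item[\em (i)] If $N$ is a polynomial $\GL(M)$-module, homogeneous of degree $d\geq1$, then $V_E(N)\subseteq W^{[\nu_p(d)]}$. Consequently, $c_G(N)\leq c_G(M)+\nu_p(d)$.
\item[\em (ii)] For all $k\geq0$,
\[\bigcup_{j=0}^kV_E(S^{p^j}M)=\bigcup_{j=0}^kV_E(\Lambda^{p^j}M)=W^{[k]}.\]
\end{enumerate}
\end{thmx}

We then determine the varieties of individual powers.

\begin{thmx}\label{T;B}
Keep the notation of Theorem \ref{T;A}. Let $n=\dim_\F M$ and $a\geq1$.
\begin{enumerate}
\item[\em (i)] If $p\nmid\binom{n-1}{a-1}$ or $p\nmid\binom{n}{a}$, then $V_E(\Lambda^aM)=W^{[\nu_p(a)]}$.
\item[\em (ii)] If $p\nmid\binom{n+a-1}{a-1}$ or $p\nmid\binom{n+a-1}{a}$, then $V_E(S^aM)=W^{[\nu_p(a)]}$.
\item[\em (iii)] The conclusion of {\em (ii)} also holds if the least positive residue of $a$ modulo $|E|$ is at most $p^{\nu_p(n)}$.
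\end{enumerate}
\end{thmx}

For complexities, this gives the following formulas.

\begin{thmx}\label{T;C}
Let $M$ be a non-zero $\F G$-module of dimension $n$ and let $a\geq1$.
\begin{enumerate}
\item[\em (i)] If $a\leq p^{\nu_p(n)}$, then
\[c_G(S^aM)=c_G(\Lambda^aM)=\max_E\,\min\{c_E(M)+\nu_p(a),\ \rank(E)\},\]
where $E$ runs over the elementary abelian $p$-subgroups of $G$. If $p^{\rank(G)}$ divides $n$, the formula for $c_G(S^aM)$ holds for every $a$.
\item[\em (ii)] If $G$ is an elementary abelian $p$-group of rank $r$ and $a\leq p^{r-c_G(M)}$, then
\[c_G(S^aM)=c_G(\Lambda^aM)=c_G(M)+\nu_p(a).\]
\end{enumerate}
\end{thmx}

For projective $M$, part (i) recovers Jiang's formula for all symmetric powers, and for the exterior powers with $a\leq p^{\nu_p(n)}$. We do not compute the varieties in the cases left out of Theorem \ref{T;B}. Our last result shows that the binomial conditions cannot be dropped.

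\begin{thmx}\label{T;D}
Let $n,a\geq1$.
\begin{enumerate}
\item[\em (i)] Suppose that $a\leq n$ and that $p$ divides both $\binom{n-1}{a-1}$ and $\binom{n}{a}$. Then some elementary abelian $p$-group has two modules of dimension $n$ with the same variety whose $a$th exterior powers have different complexities.
\item[\em (ii)] Suppose that $p$ divides both $\binom{n+a-1}{a-1}$ and $\binom{n+a-1}{a}$, and let $p^\ell>n+a$. Then some elementary abelian $p$-group has two modules with the same variety and the same dimension, congruent to $n$ modulo $p^\ell$, whose $a$th symmetric powers have different complexities.
\end{enumerate}
\end{thmx}

Section 2 fixes notation and states the known results that we use. Section 3 studies the cones $W^{[k]}$. In Section 4 we compute the variety of $M^{\otimes p}$ together with its cyclic symmetry. Section 5 passes from $M^{\otimes p}$ to $S^pM$ and proves Theorem \ref{T;A}. Theorems \ref{T;B} and \ref{T;C} are proved in Section 6, and Theorem \ref{T;D} in Section 7.

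\section{Notation and Preliminaries}
All modules are finite-dimensional. We write $N\mid M$ when $N$ is isomorphic to a direct summand of $M$, and $M^*$ for the dual of $M$. The letter $E$ always denotes an elementary abelian $p$-group. Its rank is $r$, and $g_1,\ldots,g_r$ is a basis of it.

\subsection{Varieties and complexities of modules}
Let $\zeta_i\in H^2(E,\F)$ be the Bockstein of the $i$th element of the dual basis. The polynomial ring $A_E=\F[\zeta_1,\ldots,\zeta_r]$ is the coordinate ring of $V_E=\F^r$, and $\phi(x_1,\ldots,x_r)=(x_1^p,\ldots,x_r^p)$. For $p=2$, the $\zeta_i$ are the squares of the usual generators. This changes the usual varieties only by the bijection $\phi$, which commutes with the construction \eqref{E;def}, and it lets us treat all primes together.

The variety $V_E(M)$ is the zero set of the annihilator of $\Ext^*_{\F E}(M,M)$ in $A_E$, with the convention $V_E(0)=\{0\}$. For $0\neq x\in V_E$, put
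\[u_x=\sum_{i=1}^rx_i^{1/p}(g_i-1),\qquad R_x=\F[u_x]\cong\F[u]/(u^p).\]
The following facts are due to Alperin and Evens \cite{AE}, Avrunin and Scott \cite{AS} and Carlson \cite{Carlson}; see \cite[Chapter 5]{Benson}.

\begin{lem}\label{L;varieties}
Let $M$ and $N$ be $\F E$-modules and $0\neq x\in V_E$.
\begin{enumerate}
\item[\em (i)] We have $x\in V_E(M)$ if and only if $M$ is not free over $R_x$. A homogeneous element $\zeta\in A_E$ restricts to zero in $\Ext^*_{R_x}(\F,\F)$ if and only if $\zeta(x)=0$.
\item[\em (ii)] We have $c_E(M)=\dim V_E(M)$, and $p^{r-c_E(M)}$ divides $\dim_\F M$. The complexity of an $\F G$-module is the maximum of its complexities over the elementary abelian $p$-subgroups of $G$.
\item[\em (iii)] We have $V_E(M\oplus N)=V_E(M)\cup V_E(N)$, $V_E(M\otimes N)=V_E(M)\cap V_E(N)$ and $V_E(M^*)=V_E(M)$. In a finite exact sequence beginning and ending with $0$, the variety of each term lies in the union of the varieties of the others.
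\item[\em (iv)] If $D\leq E$, then $V_D(M)=V_D\cap V_E(M)$, and $V_E(L{\uparrow^E})=V_D(L)$ for every $\F D$-module $L$.
\item[\em (v)] Let $0\neq\zeta\in A_E\cap H^{2m}(E,\F)$ with $m>0$, and let $\hat\zeta:\Omega^{2m}\F\to\F$ represent $\zeta$. Then $\hat\zeta$ is surjective, and the variety of its kernel $L_\zeta$ is the zero set of $\zeta$.
\end{enumerate}
\end{lem}

The Frobenius twist $M^{(1)}$ is obtained by raising all the entries of the representing matrices to the $p$th power. Part (i) shows that
\begin{equation}\label{E;twist}
V_E(M^{(1)})=\phi(V_E(M)).
\end{equation}
We also need the theorem of Benson, Carlson and Rickard.

\begin{thm}\cite[Theorem 3.4]{BCR}\label{T;BCR}
Let $\mathcal{C}$ be a class of $\F E$-modules which contains the free modules and is closed under direct summands and under tensor products with arbitrary modules. Assume that $\mathcal{C}$ contains the third term of a short exact sequence whenever it contains the other two. If $M\in\mathcal{C}$ and $V_E(N)\subseteq V_E(M)$, then $N\in\mathcal{C}$.
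\end{thm}

\subsection{The Evens norm}\label{S;norm}
Let $C=\langle\sigma\rangle$ be cyclic of order $p$. We write $V_{E\times C}=V_E\times\F$ and $A_{E\times C}=A_E[\tau]$, where $\tau$ is the Bockstein class corresponding to $\sigma$. For an $\F E$-module $M$, let $T(M)$ be the $\F[E\times C]$-module $M^{\otimes p}$, on which $E$ acts diagonally and $\sigma$ shifts the factors cyclically. Then $T(M\otimes N)\cong T(M)\otimes T(N)$.

Let $\zeta\in H^{2m}(E,\F)$ with $m>0$. Let $X$ be the minimal free resolution of $\F$ over $\F E$, truncated so that its last term is $X_{2m}=\Omega^{2m}\F$. Then $X^{\otimes p}$ is a resolution of $\F$ by $\F[E\times C]$-modules, and its last term is $T(\Omega^{2m}\F)$. The Evens norm $\Nm(\zeta)\in H^{2mp}(E\times C,\F)$ is obtained by composing $T(\hat\zeta)$ with a comparison map from a projective resolution of $\F$ to $X^{\otimes p}$.

By \cite[Chapter 6]{Evens} or \cite[Section 4.1]{Benson}, the norm is multiplicative on classes of even degree and additive up to transfers from $E$. Moreover, $\Nm(c\zeta)=c^p\Nm(\zeta)$ for $c\in\F$, and
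\[\Nm(\zeta_i)=\prod_{j\in\F_p}(\zeta_i+j\tau)=\zeta_i^p-\tau^{p-1}\zeta_i.\]
The transfer from $E$ to $E\times C$ is zero, because restriction is surjective and the index is $p$. So, for homogeneous $\zeta\in A_E$ of positive degree, $\Nm(\zeta)$ lies in $A_{E\times C}$ and
\begin{equation}\label{E;norm}
\Nm(\zeta)(x,t)=\zeta(y)^p\qquad\text{whenever}\qquad\phi(y)=\phi(x)-t^{p-1}x.
\end{equation}

\subsection{Polynomial modules}
The polynomial $\GL(M)$-modules of degree $d$ are the modules for a Schur algebra. This algebra has finite global dimension \cite{AB,Donkin}, and the tensor products of symmetric powers form a family of injective cogenerators \cite{Green}. We use these results in the following form.

\begin{thm}\label{T;resolution}
Let $n=\dim_\F M$ and let $N$ be a polynomial $\GL(M)$-module, homogeneous of degree $d$. There is an exact sequence $0\to N\to I^0\to\cdots\to I^s\to0$ in which each $I^j$ is a summand of a direct sum of modules $S^{\mu_1}M\otimes\cdots\otimes S^{\mu_n}M$, with $\mu_i\geq0$ and $\mu_1+\cdots+\mu_n=d$.
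\end{thm}

If $Q$ is a submodule of $P$ and $a\geq1$, the Koszul complex is an exact sequence
\begin{equation}\label{E;Koszul}
0\to\Lambda^aQ\to\Lambda^{a-1}Q\otimes P\to\cdots\to Q\otimes S^{a-1}P\to S^aP\to S^a(P/Q)\to0.
\end{equation}

\begin{lem}\label{L;summands}
Let $M$ be an $\F E$-module.
\begin{enumerate}
\item[\em (i)] If $a\geq1$ and $q=p^{\nu_p(a)}$, then $V_E(S^aM)\subseteq V_E(S^qM)$ and $V_E(\Lambda^aM)\subseteq V_E(\Lambda^qM)$.
\item[\em (ii)] We have $S^pM\mid T(M)_C$, and $S^{p^j}M\mid S^{p^{j-1}}(S^pM)$ for all $j\geq1$.
\end{enumerate}
\end{lem}
\begin{proof}
The composite $S^aM\to S^qM\otimes S^{a-q}M\to S^aM$ of comultiplication and multiplication is the scalar $\binom{a}{q}$, which is prime to $p$. The same holds for exterior powers, so (i) follows from Lemma \ref{L;varieties} (iii).

If $H\leq\sym{d}$ has index prime to $p$, the transfer splits the surjection $(M^{\otimes d})_H\to S^dM$ from the $H$-coinvariants. For (ii), apply this to $C\leq\sym{p}$ and to $\sym{p}\wr\sym{p^{j-1}}\leq\sym{p^j}$.
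\end{proof}

\section{Frobenius secants of a cone}
A closed cone in $V_E$ will mean a non-empty closed subset which is stable under scalar multiplication. If $W$ is one, then so is $\phi(W)$, and it has the same dimension.

\begin{nota}\label{N;Z}
Let $\A_k$ be the set of non-zero additive polynomials $\sum_{i=0}^kc_iz^{p^i}$ over $\F$. They act on $V_E$ coordinatewise, and $W^{[k]}=\bigcup_{f\in\A_k}f^{-1}(\phi^k(W))$. Put
\[Z(W)=\{(x,t)\in V_E\times\F:\ \phi(x)-t^{p-1}x\in\phi(W)\}\]
and let $\pi:V_E\times\F\to V_E$ be the projection. Separating the cases $c_1\neq0$ and $c_1=0$ in \eqref{E;def} gives
\begin{equation}\label{E;one}
W^{[1]}=\pi(Z(W))\cup\phi(W).
\end{equation}
\end{nota}

\begin{lem}\label{L;secant}
Let $W\subseteq V_E$ be a closed cone and $k\geq0$.
\begin{enumerate}
\item[\em (i)] The set $W^{[k]}$ is a closed cone, $W^{[0]}=W$ and $W^{[k]}\subseteq W^{[k+1]}$.
\item[\em (ii)] We have $(W^{[1]})^{[k]}=W^{[k+1]}$.
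\item[\em (iii)] We have $\dim W^{[k]}=\min\{\dim W+k,r\}$.
\end{enumerate}
\end{lem}
\begin{proof}
The set $W^{[k]}$ is the projection of a closed subset of $\mathbb{P}^k\times V_E$, so it is closed. It is a cone, since replacing $x$ by $sx$ with $s\neq0$ is compensated by replacing each $c_i$ by $c_is^{-p^i}$. The equality $W^{[0]}=W$ is clear, and applying $\phi$ to the condition in \eqref{E;def} gives the inclusion. This proves (i).

For (ii), we recall Ore's factorization of additive polynomials \cite{Ore}. Let $f\in\A_{k+1}$ be non-linear. If $c_0=0$, then $f=g\circ z^p$ with $g\in\A_k$. Otherwise $f$ has a root $z_0\neq0$. Division on the right gives $f=g\circ(z^p-z_0^{p-1}z)+cz$ with $g\in\A_k$, and evaluation at $z_0$ gives $c=0$. By induction, $\A_{k+1}$ is the set of composites of $k+1$ members of $\A_1$. Hence $\A_{k+1}=\A_1\circ\A_k$.

Raising coefficients to the power $p^k$ permutes $\A_1$, so $\phi^k(W^{[1]})=(\phi^k(W))^{[1]}$. Thus $x\in(W^{[1]})^{[k]}$ if and only if $h(g(x))\in\phi^{k+1}(W)$ for some $g\in\A_k$ and $h\in\A_1$. This proves (ii).

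By (ii), it is enough to prove (iii) for $k=1$. Let $d=\dim W$. The morphism $(x,t)\mapsto(\phi(x)-t^{p-1}x,t)$ of $V_E\times\F$ is finite and surjective, so $\dim Z(W)=d+1$. By (i) and \eqref{E;one}, we get $d\leq\dim W^{[1]}\leq d+1$.

Suppose that $\dim W^{[1]}=d$. We must show that $d=r$. Let $Z_0$ be a component of $Z(W)$ of dimension $d+1$, and let $Y$ be the closure of $\pi(Z_0)$. Then $Y$ is irreducible, $\dim Y\leq d$ and $Z_0\subseteq Y\times\F$. This forces $Z_0=Y\times\F$ and $\dim Y=d$.

Let $e\in\F_p^r$. Since $\phi(te)=t^{p-1}(te)$, the point $(x+te,t)$ lies in $Z(W)$ for all $x\in Y$ and $t\in\F$. So $Y+\F e\subseteq W^{[1]}$. The closure of $Y+\F e$ is irreducible, contains $Y$ and has dimension at most $d$, so it equals $Y$. As $\F_p^r$ spans $V_E$, we obtain $Y=V_E$ and $d=r$.
\end{proof}

\begin{eg}\label{E;linear}
If $W=\{0\}$, then $W^{[k]}$ consists of the points $x$ for which $x,\phi(x),\ldots,\phi^k(x)$ are linearly dependent. This is the union of the subspaces $V_D$ with $D\leq E$ and $\rank(D)\leq k$. If $r=3$ and $W$ is the line through $y\neq0$, then $W^{[1]}$ is defined by the equation $\det(x,\phi(x),\phi(y))=0$, which has degree $p+1$ in $x$.
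\end{eg}

\section{The $p$th tensor power of a module}
The aim of this section is to compute the variety of $T(M)$. The connection between tensor induction and the norm goes back to Evens, and Theorem \ref{T;tensor} may be familiar to experts. We know no reference for it and give a full proof.

\begin{nota}\label{N;negligible}
Fix $(x,t)\in V_E\times\F$ with $t\neq0$. Put $R=R_{(x,t)}\subseteq\F[E\times C]$ and define $y\in V_E$ by $\phi(y)=\phi(x)-t^{p-1}x$. Call an $\F E$-module $N$ \emph{negligible} if $T(N)$ is free over $R$. By Lemma \ref{L;varieties} (iv), every module induced from $E$ to $E\times C$ is free over $R$.
\end{nota}

\begin{lem}\label{L;negligible}
With Notation \ref{N;negligible}, the following hold.
\begin{enumerate}
\item[\em (i)] Let $0\to N'\to N\to N''\to0$ be exact. The kernel of $T(N)\to T(N'')$ is free over $R$ if and only if $N'$ is negligible. If two of $N'$, $N$, $N''$ are negligible, then so is the third.
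\item[\em (ii)] Direct summands of negligible modules are negligible, and so are tensor products of negligible modules with arbitrary modules.
\item[\em (iii)] The module $\F E$ is negligible if and only if $y\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F_i\subseteq T(N)$ be spanned by the pure tensors with at least $i$ factors in $N'$. Then $F_p=T(N')$, and $F_1$ is the kernel in (i). For $0<i<p$, the quotient $F_i/F_{i+1}$ is a direct sum of $\F E$-modules indexed by the $i$-element subsets of $\{1,\ldots,p\}$. The group $C$ permutes these subsets freely, so this quotient is induced from $E$. Hence $F_1/F_p$ is free over $R$. Both assertions of (i) follow, because $R$ is self-injective.

Part (ii) follows from $T(N')\mid T(N'\oplus N'')$, from $T(N\otimes N')\cong T(N)\otimes T(N')$ and from Lemma \ref{L;varieties} (iii).

The module $T(\F E)$ is the permutation module on $E^p$. Since $E$ acts freely on $E^p$, every point stabilizer is trivial or has the form $\langle g\sigma\rangle$ with $g\in E$. Each subgroup of this form occurs, since $g\sigma$ fixes $(g,g^2,\ldots,g^p)$ when $\sigma$ shifts to the right. By Lemma \ref{L;varieties} (iv), the variety of $T(\F E)$ is the union of the lines through the points $(e,1)$ with $e\in\F_p^r$. It contains $(x,t)$ if and only if $\phi(x/t)=x/t$, that is, $y=0$.
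\end{proof}

\begin{lem}\label{L;Carlson}
Suppose that $y\neq0$, and let $\zeta$ be as in Lemma \ref{L;varieties} {\em (v)}. Then $L_\zeta$ is negligible if and only if $\zeta(y)\neq0$.
\end{lem}
\begin{proof}
Consider the complex $X^{\otimes p}$ of Subsection \ref{S;norm}. Each of its terms of degree less than $2mp$ is a direct sum of modules induced from $E$ and of modules $T(X_i)$ with $X_i$ free. By Lemma \ref{L;negligible}, these terms are free over $R$. So over $R$ the complex $X^{\otimes p}$ is a truncated free resolution of $\F$. Since the second syzygy of $\F$ over $R$ is $\F$, the $R$-module $T(\Omega^{2m}\F)$ is the direct sum of $\F$ and a free module. Moreover, the surjection $T(\hat\zeta):T(\Omega^{2m}\F)\to\F$ represents the restriction of $\Nm(\zeta)$ to $R$.

This restriction is non-zero if and only if $T(\hat\zeta)$ is a stable isomorphism of $R$-modules, that is, if and only if its kernel is free over $R$. By Lemma \ref{L;negligible} (i), this means that $L_\zeta$ is negligible. On the other hand, by Lemma \ref{L;varieties} (i) and \eqref{E;norm}, the restriction is non-zero if and only if $\zeta(y)\neq0$.
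\end{proof}

\begin{thm}\label{T;tensor}
Let $M$ be a non-zero $\F E$-module and $W=V_E(M)$. Then $V_{E\times C}(T(M))=Z(W)$.
\end{thm}
\begin{proof}
The restriction of $T(M)$ to $E$ is $M^{\otimes p}$, whose variety is $W$. So the two sets agree on the hyperplane $t=0$. Now let $t\neq0$ and use Notation \ref{N;negligible}. We have to prove that $M$ is negligible if and only if $y\notin W$.

Suppose that $y=0$, so that $y\in W$. As $\F E\mid M\otimes\F E$, parts (ii) and (iii) of Lemma \ref{L;negligible} show that $M$ is not negligible.

Suppose that $y\neq0$. By Lemma \ref{L;negligible}, the class of negligible modules satisfies the hypotheses of Theorem \ref{T;BCR}. If $y\notin W$, choose a homogeneous $\zeta\in A_E$ which vanishes on $W$ and not at $y$. Then $L_\zeta$ is negligible by Lemma \ref{L;Carlson}, and $W\subseteq V_E(L_\zeta)$. So $M$ is negligible.

If $y\in W$, choose linear forms $\eta_1,\ldots,\eta_{r-1}\in A_E$ whose common zero set is $\F y$. Put $K=L_{\eta_1}\otimes\cdots\otimes L_{\eta_{r-1}}$, with $K=\F$ if $r=1$. By Lemma \ref{L;Carlson}, the variety of each $T(L_{\eta_i})$ contains $(x,t)$, and so does the variety of their tensor product $T(K)$. Thus $K$ is not negligible. Since $V_E(K)=\F y\subseteq W$, Theorem \ref{T;BCR} shows that $M$ is not negligible either.
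\end{proof}

\section{Proof of Theorem \ref{T;A}}
For an $\F E$-module $M$ and $k\geq0$, put
\[U_k(M)=\bigcup_{j=0}^kV_E(S^{p^j}M).\]
We shall prove that $U_k(M)=V_E(M)^{[k]}$, beginning with the case $k=1$.

\begin{lem}\label{L;polynomial}
Let $M$ be a non-zero $\F E$-module.
\begin{enumerate}
\item[\em (i)] If $N$ is a polynomial $\GL(M)$-module, homogeneous of degree $d\geq1$, then $V_E(N)\subseteq U_{\nu_p(d)}(M)$.
\item[\em (ii)] For all $k\geq0$, $U_k(M)=\bigcup_{j=0}^kV_E(\Lambda^{p^j}M)$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\mu_1+\cdots+\mu_n=d$, some non-zero $\mu_i$ satisfies $\nu_p(\mu_i)\leq\nu_p(d)$. By Lemma \ref{L;summands} (i), the variety of $S^{\mu_1}M\otimes\cdots\otimes S^{\mu_n}M$ then lies in $U_{\nu_p(d)}(M)$. So (i) follows from Theorem \ref{T;resolution} and Lemma \ref{L;varieties} (iii).

By (i), the right side of (ii) lies in $U_k(M)$. Conversely, the sequence \eqref{E;Koszul} with $Q=P=M$ gives $V_E(S^aM)\subseteq\bigcup_{i=1}^aV_E(\Lambda^iM)$. If $a\leq p^k$, this union lies in the right side of (ii), by Lemma \ref{L;summands} (i).
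\end{proof}

\begin{lem}\label{L;Tate}
For every $\F E$-module $M$ and every $j>0$, the $\F E$-modules $H^j(C,T(M))$ and $M^{(1)}$ are isomorphic.
\end{lem}
\begin{proof}
Put $\delta=\sigma-1$. The group $H^j(C,T(M))$ is $\ker\delta/\mathrm{im}\,\delta^{p-1}$ for even $j$, and $\ker\delta^{p-1}/\mathrm{im}\,\delta$ for odd $j$. Let $m_1,\ldots,m_n$ be a basis of $M$. The group $C$ fixes the tensors $m_i^{\otimes p}$ and permutes the other basic tensors freely. So both quotients have the classes of the $m_i^{\otimes p}$ as a basis. Modulo $\mathrm{im}\,\delta^{p-1}$, we have $(\sum_ic_im_i)^{\otimes p}\equiv\sum_ic_i^pm_i^{\otimes p}$. Hence $E$ acts on this basis by the Frobenius twists of its matrices on $M$.
\end{proof}

Taking invariants under $C$ is not an exact functor, so the variety of $T(M)$ does not by itself control that of $T(M)^C$. The next lemma supplies the missing step.

\begin{lem}\label{L;descent}
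Let $H$ be cyclic of order $p$ and let $N$ be an $\F[H\times C]$-module. Suppose that $V_{H\times C}(N)\subseteq V_C$, and that $H^j(C,N)$ is free over $\F H$ for all $j>0$. Then $N^C$ is free over $\F H$.
\end{lem}
\begin{proof}
Put $\delta=\sigma-1$ and let $K$ be the complex of $\F H$-modules
\[N\xrightarrow{\ \delta\ }N\xrightarrow{\ \delta^{p-1}\ }N\xrightarrow{\ \delta\ }\cdots,\]
starting in degree $0$. Its cohomology is $H^*(C,N)$. The hypercohomology of $H$ with coefficients in $K$ is $H^*(H\times C,N)$, compatibly with the action of $H^*(H,\F)$.

For $j>0$, the surjection from the $j$-cocycles of $K$ onto the free module $H^j(C,N)$ splits. The splittings and the inclusion of $N^C$ define a quasi-isomorphism
\[N^C\oplus\bigoplus_{j>0}H^j(C,N)[-j]\longrightarrow K.\]
Therefore $H^*(H,N^C)$ is a direct summand of the $H^*(H,\F)$-module $H^*(H\times C,N)$.

Let $\zeta$ be a generator of $H^2(H,\F)$. Its inflation to $H\times C$ vanishes on $V_C$, and so on $V_{H\times C}(N)$. Hence a power of $\zeta$ annihilates $\Ext^*_{\F[H\times C]}(N,N)$. This power then annihilates $H^*(H\times C,N)$ and its summand $H^*(H,N^C)$. But multiplication by $\zeta$ is an isomorphism $H^i(H,N^C)\to H^{i+2}(H,N^C)$ for $i>0$. So these groups vanish, and $N^C$ is free.
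\end{proof}

\begin{prop}\label{P;one}
Let $M$ be a non-zero $\F E$-module and $W=V_E(M)$. Then $U_1(M)=W^{[1]}$.
\end{prop}
\begin{proof}
Let $x\notin W^{[1]}$. Then $x\notin W$, and we show that $x\notin V_E(S^pM)$. Let $H$ be the group of order $p$ generated by $1+u_x$, so that $\F H=R_x$. Regard $N=T(M^*)$ as an $\F[H\times C]$-module, and recall that $V_E(M^*)=W$.

For $\alpha,\beta\in\F$ with $\alpha\neq0$, we have $\alpha u_x+\beta(\sigma-1)=u_{(\alpha^px,\beta^p)}$. As $\alpha^px\notin W^{[1]}$, equation \eqref{E;one} and Theorem \ref{T;tensor} show that $N$ is free over the algebra generated by this element. By Lemma \ref{L;varieties} (i) for the group $H\times C$, we get $V_{H\times C}(N)\subseteq V_C$. Also $x\notin\phi(W)$ by \eqref{E;one}. So Lemma \ref{L;Tate} and \eqref{E;twist} show that $H^j(C,N)$ is free over $\F H$ for all $j>0$.

Lemma \ref{L;descent} now gives $x\notin V_E(N^C)$. The dual of $N^C$ is $T(M)_C$, and $S^pM\mid T(M)_C$ by Lemma \ref{L;summands} (ii). Thus $x\notin V_E(S^pM)$, and we have shown that $U_1(M)\subseteq W^{[1]}$.

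For the reverse inclusion, filter $T(M)$ by the submodules $(\sigma-1)^iT(M)$. Each layer is a polynomial $\GL(M)$-module of degree $p$, so its variety over $E$ lies in $U_1(M)$ by Lemma \ref{L;polynomial} (i). Since $C$ acts trivially on the layer, $u_{(x,t)}$ acts on it as $u_x$ does. So its variety over $E\times C$ lies in $U_1(M)\times\F$. By Theorem \ref{T;tensor}, $\pi(Z(W))\subseteq U_1(M)$. Finally, $M^{(1)}$ is also polynomial of degree $p$, so $\phi(W)\subseteq U_1(M)$ by \eqref{E;twist}. The proposition follows from \eqref{E;one}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T;A}]
We show by induction on $k$ that $U_k(M)=V_E(M)^{[k]}$ for all non-zero $\F E$-modules $M$. The case $k=0$ is clear. Assume the result for $k$. Let $W=V_E(M)$ and $M'=M\oplus S^pM$. Proposition \ref{P;one} says that $V_E(M')=W^{[1]}$. By the inductive hypothesis and Lemma \ref{L;secant} (ii),
\[U_k(M')=(W^{[1]})^{[k]}=W^{[k+1]}.\]

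It remains to check that $U_k(M')=U_{k+1}(M)$. For $j\leq k$, the module $S^{p^j}M'$ is a direct sum of homogeneous polynomial $\GL(M)$-modules, with degrees between $1$ and $p^{k+1}$. So $U_k(M')\subseteq U_{k+1}(M)$ by Lemma \ref{L;polynomial} (i). Conversely, $M\mid M'$, and Lemma \ref{L;summands} (ii) gives $S^{p^j}M\mid S^{p^{j-1}}M'$ for $1\leq j\leq k+1$. So $U_{k+1}(M)\subseteq U_k(M')$, and the induction is complete.

The statements about varieties in Theorem \ref{T;A} now follow from Lemma \ref{L;polynomial}. By Lemma \ref{L;secant} (iii), $c_E(N)\leq c_E(M)+\nu_p(d)$ for every $E\leq G$. The bound on $c_G(N)$ follows from Lemma \ref{L;varieties} (ii).
\end{proof}

\section{Proofs of Theorems \ref{T;B} and \ref{T;C}}
Theorem \ref{T;A} (ii) describes a union of varieties. To single out one power, we show that its variety contains the varieties of the relevant lower powers. The following lemma is modelled on the splitting of $\F$ off $N\otimes N^*$ when $p\nmid\dim_\F N$ (see \cite{BC}). For exterior powers, the underlying identity is a bigon relation of the calculus of webs \cite{CKM}.

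\begin{lem}\label{L;bigon}
Let $M$ be an $\F E$-module of dimension $n\geq1$ and let $1\leq b\leq a$.
\begin{enumerate}
\item[\em (i)] If $a\leq n$ and $p\nmid\binom{n-b}{a-b}$, then $V_E(\Lambda^bM)\subseteq V_E(\Lambda^aM)$.
\item[\em (ii)] If $p\nmid\binom{n+a-1}{a-b}$, then $V_E(S^bM)\subseteq V_E(S^aM)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $B=\bigoplus_iB^i$ be the exterior or the symmetric algebra of $M$, and put $c=a-b$. Let $\Delta:B^a\to B^b\otimes B^c$ be the comultiplication. Define $\F E$-homomorphisms
\[B^b\xrightarrow{\ \iota\ }B^a\otimes(B^c)^*\xrightarrow{\ \rho\ }B^b,\qquad\iota(f)=\sum_hfh\otimes h^*,\qquad\rho(f\otimes\psi)=(1\otimes\psi)\Delta(f),\]
where $h$ runs over a basis of $B^c$ and $h^*$ over the dual basis. We compute $\rho\iota$ using monomials in a basis $m_1,\ldots,m_n$ of $M$.

In the exterior algebra, let $f$ and $h$ be monomials. Then $\rho(fh\otimes h^*)$ equals $f$ if they have no factor in common, and is zero otherwise. So $\rho\iota$ is the scalar $\binom{n-b}{c}$.

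In the symmetric algebra, let $f=\prod_im_i^{\beta_i}$ and $h=\prod_im_i^{\gamma_i}$. Then $\rho(fh\otimes h^*)=\prod_i\binom{\beta_i+\gamma_i}{\gamma_i}f$. The sum of these scalars over all $h$ of degree $c$ is the coefficient of $z^c$ in $\prod_i(1-z)^{-\beta_i-1}=(1-z)^{-n-b}$. So $\rho\iota$ is the scalar $\binom{n+a-1}{c}$.

Under either hypothesis, $B^b\mid B^a\otimes(B^c)^*$, and Lemma \ref{L;varieties} (iii) applies.
\end{proof}

The next lemma uses division by a norm, a standard device of modular invariant theory.

\begin{lem}\label{L;periodic}
If $M$ is a non-zero $\F E$-module and $a\geq1$, then $S^aM\mid S^{a+|E|}M$.
\end{lem}
\begin{proof}
Let $M_0$ be a maximal submodule of $M$ and $v\in M\setminus M_0$. Then $M/M_0\cong\F$, so $gv\in v+M_0$ for all $g\in E$. The symmetric algebra $S(M)$ is the polynomial ring $S(M_0)[v]$, and $E$ preserves degrees in $v$. The invariant $f=\prod_{g\in E}gv$ is monic of degree $|E|$ in $v$. Hence $S(M)$ is the direct sum of two graded $\F E$-submodules, namely $fS(M)$ and the space of elements of degree less than $|E|$ in $v$. As $fS^aM\cong S^aM$, the lemma follows.
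\end{proof}

By Lucas' theorem on binomial coefficients,
\begin{equation}\label{E;Lucas}
p\nmid\binom{n-1}{a-1}\quad\text{and}\quad p\nmid\binom{n+a-1}{a-1}\qquad\text{whenever}\quad1\leq a\leq p^{\nu_p(n)}.
\end{equation}
Indeed, $a-1$ then has at most $\nu_p(n)$ digits in base $p$. The last $\nu_p(n)$ digits of $n-1$ all equal $p-1$, while those of $n+a-1$ are the digits of $a-1$.

\begin{proof}[Proof of Theorem \ref{T;B}]
Put $\nu=\nu_p(a)$. By Theorem \ref{T;A} (i), the varieties of $\Lambda^aM$ and $S^aM$ lie in $W^{[\nu]}$. These modules have dimensions $\binom{n}{a}$ and $\binom{n+a-1}{a}$. A module of dimension prime to $p$ has variety $V_E$, by Lemma \ref{L;varieties} (i). This settles the second alternative in both (i) and (ii).

Let $b=p^j$ with $0\leq j\leq\nu$. Then $p\nmid\binom{a-1}{b-1}$, by \eqref{E;Lucas} applied to the pair $(a,b)$. If $p\nmid\binom{n-1}{a-1}$, then $a\leq n$, and the identity
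\[\binom{n-1}{a-1}\binom{a-1}{b-1}=\binom{n-1}{b-1}\binom{n-b}{a-b}\]
gives $p\nmid\binom{n-b}{a-b}$. By Lemma \ref{L;bigon} (i), $V_E(\Lambda^aM)$ contains $V_E(\Lambda^{p^j}M)$ for every $j\leq\nu$. So it contains $W^{[\nu]}$, by Theorem \ref{T;A} (ii). This proves (i). Part (ii) follows in the same way from Lemma \ref{L;bigon} (ii) and the identity
\[\binom{n+a-1}{a-1}\binom{a-1}{b-1}=\binom{n+b-1}{b-1}\binom{n+a-1}{a-b}.\]

For (iii), let $a'$ be the least positive residue of $a$ modulo $|E|$. By \eqref{E;Lucas}, part (ii) applies to $a'$. Together with Lemma \ref{L;periodic}, this gives
\[W^{[\nu_p(a')]}=V_E(S^{a'}M)\subseteq V_E(S^aM)\subseteq W^{[\nu]}.\]
If $a'<|E|$, then $\nu_p(a')=\nu$. If $a'=|E|$, then $W^{[\nu_p(a')]}=V_E$ by Lemma \ref{L;secant} (iii). In both cases all the terms are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T;C}]
If $a\leq p^{\nu_p(n)}$, then parts (i) and (ii) of Theorem \ref{T;B} apply to every $E\leq G$, by \eqref{E;Lucas}. If $p^{\rank(G)}$ divides $n$, then part (iii) applies to every $E\leq G$ and every $a$. So (i) follows from Lemmas \ref{L;secant} (iii) and \ref{L;varieties} (ii).

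In (ii), $p^{r-c_G(M)}$ divides $n$ by Lemma \ref{L;varieties} (ii). So $a\leq p^{\nu_p(n)}$, and also $c_G(M)+\nu_p(a)\leq r$. The result follows from (i).
\end{proof}

\begin{eg}
We give three illustrations.
\begin{enumerate}
\item[(i)] Let $E$ have rank $3$, and let $M$ be any $\F E$-module whose variety is a line $\F y$. Then $p^2$ divides $\dim_\F M$. For $1\leq a\leq p^2$, the modules $S^aM$ and $\Lambda^aM$ have variety $\F y$ if $p\nmid a$, and variety $V_E$ if $a=p^2$. If $\nu_p(a)=1$, their variety is the surface $\det(x,\phi(x),\phi(y))=0$ of Example \ref{E;linear}.
\item[(ii)] Let $D\leq E$ have rank $c>0$ and $M=(\F_D){\uparrow^E}$. Then $c_E(M)=c$, and $\Lambda^aM=0$ for $a=p^{r-c}+1$. So the range of $a$ in Theorem \ref{T;C} (ii) cannot be lengthened.
\item[(iii)] Let $M$ be an $\F\sym{m}$-module of complexity $c$, and let $E$ be generated by $\lfloor m/p\rfloor$ disjoint $p$-cycles. Suppose that $c_E(M)=c$. This holds for every Young module, since such a module has trivial source and its vertex is a Sylow $p$-subgroup of a Young subgroup. Theorems \ref{T;A} (i) and \ref{T;C} (ii) give
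\[c_{\sym{m}}(S^aM)=c_{\sym{m}}(\Lambda^aM)=c+\nu_p(a)\qquad\text{for}\quad1\leq a\leq p^{\lfloor m/p\rfloor-c}.\]
\end{enumerate}
\end{eg}

\section{Proof of Theorem \ref{T;D}}
Both parts of Theorem \ref{T;D} rest on one family of permutation modules.

\begin{lem}\label{L;counter}
Let $1\leq a\leq n\leq p^\ell$, and suppose that $p$ divides both $\binom{n-1}{a-1}$ and $\binom{n}{a}$. Let $E$ have rank $\ell$. Then there is an $\F E$-module $Q$ of dimension $n$ with $V_E(Q)=V_E$ and $c_E(\Lambda^aQ)<\ell$.
\end{lem}
\begin{proof}
Write $n-1=\sum_{j<\ell}n_jp^j$ with $0\leq n_j<p$. Take an $E$-set which consists of one fixed point together with $n_j$ further orbits of size $p^j$ for each $j$. Let $Q$ be its permutation module. Then $\F\mid Q$, so $V_E(Q)=V_E$.

An $E$-stable subset has size $\epsilon+\sum_ja_jp^j$ with $\epsilon\in\{0,1\}$ and $0\leq a_j\leq n_j$. If this size were $a$, Lucas' theorem would give $p\nmid\binom{n-1}{a-\epsilon}$. But $p$ divides $\binom{n-1}{a-1}$ and $\binom{n-1}{a}=\binom{n}{a}-\binom{n-1}{a-1}$. So no subset of size $a$ is stable. The group $E$ permutes the monomial basis of $\Lambda^aQ$ up to signs, so $\Lambda^aQ$ is a direct sum of modules induced from proper subgroups of $E$. The lemma follows from Lemma \ref{L;varieties} (iv).
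\end{proof}

\begin{proof}[Proof of Theorem \ref{T;D}]
Let $E$ have rank $\ell$, where in (i) we choose any $\ell$ with $p^\ell\geq n$. A non-zero module with trivial action has variety $V_E$, and so do all its non-zero symmetric and exterior powers. For (i), compare the module $Q$ of Lemma \ref{L;counter} with $\F^{\oplus n}$.

For (ii), put $n'=p^\ell-n$, so that $n'>a$. Since $(1+z)^{p^\ell}\equiv1+z^{p^\ell}\pmod p$ and $a<p^\ell$, we have
\[\binom{n'}{a}\equiv(-1)^a\binom{n+a-1}{a},\qquad\binom{n'-1}{a-1}\equiv(-1)^{a-1}\binom{n+a-1}{a-1}\pmod p.\]
So Lemma \ref{L;counter} applies to $n'$ and $a$, and gives a module $Q$ of dimension $n'$. Embed $Q$ in a free module $P$ and put $M=P/Q$. Then $V_E(M)=V_E$ and $\dim_\F M\equiv n\pmod{p^\ell}$.

By Theorem \ref{T;A} (i), $c_E(S^iP)\leq\nu_p(i)<\ell$ for $1\leq i\leq a$. Hence every term of \eqref{E;Koszul} other than $S^aM$ has complexity less than $\ell$, and so $c_E(S^aM)<\ell$. Now compare $M$ with the module of the same dimension on which $E$ acts trivially.
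\end{proof}

We close with a question. Let $N$ be a polynomial $\GL(M)$-module, homogeneous of degree $d\geq1$, and let $n=\dim_\F M$. The determinant of $N$ is a power of the determinant of $M$, with exponent $d\dim_\F N/n$. For $\Lambda^aM$ and $S^aM$, these exponents are the coefficients $\binom{n-1}{a-1}$ and $\binom{n+a-1}{a-1}$ of Theorem \ref{T;B}.

\begin{ques*}
If $d\dim_\F N/n$ is prime to $p$, must $V_E(N)$ equal $V_E(M)^{[\nu_p(d)]}$?
\end{ques*}

\end{document}
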